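# Full-order summation-by-parts operators with a diagonal norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A summation-by-parts (SBP) difference operator with a diagonal norm and interior order $2p$ is classically limited to order $p$ at the boundary. We remove this loss by modifying $O(\log N)$ of the $N+1$ rows. For every $p\ge2$ we construct diagonal-norm SBP operators on uniform grids that use the standard central stencil outside these rows, have order at least $2p-1$ in them, and have norm at most $4/h$. We also construct fully compatible narrow-stencil second derivatives with variable coefficients. We prove convergence of order $2p-\frac12$ or $2p$ for multidimensional hyperbolic, parabolic and wave problems. Finally, we determine the sharp form of the order barrier. With $m\gtrsim\log L$ modified rows within $L$ nodes of the boundary, the smallest possible truncation error is of size $h^p/(mL^{p-1})$. Order $2p-1$ requires, and is attained with, $\Theta(\log\log N)$ modified rows.

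## 1. Introduction

### 1.1 Setting

Fix $p\ge2$, and let $h=1/N$, $x_j=jh$ and $\langle j\rangle=1+\min(j,N-j)$. Let
$$(Tu)_j=\sum_{k=1}^p\alpha_k(u_{j+k}-u_{j-k})$$
be the central difference of order $2p$ for unit spacing, with $\alpha_k=0$ for $k>p$. Write $T_N$ for its truncation to the indices $0,\dots,N$.

An *SBP pair* consists of $H=h\operatorname{diag}(\omega_j)$ and $D=H^{-1}Q$ with
$$\omega_j>0,\qquad \sum_jh\omega_j=1,\qquad Q+Q^T=\mathbf e_N\mathbf e_N^T-\mathbf e_0\mathbf e_0^T .$$
Row $j$ is *standard* if $p\le j\le N-p$, $\omega_j=1$ and $(Qu)_j=(Tu)_j$ for all $u$. Otherwise it is *exceptional*. The truncation error and its worst case are
$$\tau(u)=Du-u',\qquad E(D)=\sup\{\|\tau(u)\|_\infty:\ \|u\|_{C^{2p+1}[0,1]}\le1\}.$$

We write $(u,v)=u^THv$, $\|u\|^2=(u,u)$ and $\|u\|_1=\sum h\omega_j|u_j|$. The Euclidean product and norm are $u\cdot v$ and $|u|_2$. Positive constants $C,c$ depend only on $p$ and, where these are present, on the coefficients, the exact solution and the final time. Throughout, $N$ is sufficiently large.

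### 1.2 Known results

Diagonal norms give exact energy identities for variable coefficients and curvilinear grids [21]. They also underlie entropy-stable flux differencing [7]. Their drawback is accuracy.

- **The barrier.** Kreiss and Scherer [11] found that a diagonal-norm closure of an interior stencil of order $2p$ has order at most $p$. Linders, Lundquist and Nordström [13] proved this for arbitrary node distributions near the boundary. Operators attaining order $p$ are given in [19], and by computer search up to $2p=30$ in [1]. Boundary-optimized operators, from [16] to the recent [17], reduce the error constant but keep the boundary order.
- **Convergence.** The resulting rates are $p+1$ for first-order problems and $p+2$ for narrow-stencil second-order problems, under additional hypotheses [8, 22, 23]. An extra half order is sometimes observed [6].
- **Block norms.** These permit boundary order $2p-1$. For variable coefficients they lose the energy identity and are stabilized by added dissipation [15, 21].
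- **Dual consistency.** This recovers order $2p$ for *functionals* with a smooth adjoint solution [4, 9]. Eriksson [6] constructed dual consistent narrow-stencil schemes; see also [24]. The solution itself retains the lower order.
- **Second derivatives.** Variable-coefficient narrow stencils have been constructed order by order, with boundary order at most $p$ [2, 5, 14].

### 1.3 New results

The classical barrier concerns polynomial exactness. That determines the order of accuracy when the closure is independent of $N$, but not otherwise.

Call a matrix $X$ *localized* if $\sum_k|X_{jk}|\le C\langle j\rangle^{-2p}$ and $X_{jk}=0$ for $|j-k|>C\langle j\rangle$.

**Theorem 1.** For every $p\ge2$ there is an integer $r$ with the following property. For each integer $M$ with $r\le M\le cN$ there is an explicit SBP pair such that:

1. It has $O(M+\log N)$ exceptional rows. Applying $D$ costs $O(M+\log N)$ operations more than applying the central stencil.
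2. The weights lie in $[\frac12,\frac32]$, with $\omega_0=\omega_N=1$. They differ from $1$ only at a fixed set of nodes near each end.
3. $D$ is exact on polynomials of degree $p$, the matrix $hD-T_N$ is localized, and $\|D\|\le4/h$.
4. If $\|u\|_{C^{2p+1}}\le1$, then $|\tau_j(u)|\le Ch^{2p}$ in standard rows, and
$$|\tau_j(u)|\le Ch^{2p}\min(\langle j\rangle,N/M)$$
in exceptional rows. Moreover $\|\tau(u)\|_1\le Ch^{2p}$ and $\|\tau(u)\|\le C\varepsilon$, where
$$\varepsilon:=h^{2p}(N/M)^{1/2}.$$

We call the case $M=r$ the *sparse operator*. It has the pointwise order $2p-1$ of a block-norm operator, but its norm is diagonal. For small fixed $\delta>0$, the choice $M=\lfloor\delta N\rfloor$ gives order $2p$ in every row, at $1+O(\delta)$ times the cost of the central stencil.

**Theorem 2 (the sharp barrier).** Let $E^*(N,L,m)$ be the infimum of $E(D)$ over all SBP pairs with at most $m$ exceptional rows, all satisfying $\langle j\rangle\le L$.

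(a) There is $C_0=C_0(p)$ such that, for $2\le L\le N/4$ and $C_0\log L\le m\le L$,
$$c\,\frac{h^p}{mL^{p-1}}\le E^*(N,L,m)\le C\,\frac{h^p}{mL^{p-1}}.$$
The lower bound holds for every $m$.

(b) There are SBP pairs with $O(\log\log N)$ exceptional rows and $E(D)=O(h^{2p-1})$. Every family with $E(D)=O(h^{2p-1})$ has at least $c\log\log N$ exceptional rows for large $N$.

For fixed $L$ and $m$, part (a) is the classical barrier.

**Theorem 3.** Let $(H,D)$ be as in Theorem 1, and let $b\in C^{2p+1}[0,1]$ be positive. There is a symmetric matrix $R(b)\ge0$ such that
$$D_2(b)=DbD-H^{-1}R(b)$$
is a $(2p+1)$-point stencil of order $2p$ outside $O(M+\log N)$ rows, and $\|D_2(b)\|\le Ch^{-2}$. For $\|u\|_{C^{2p+2}}\le1$,
$$\|H^{-1}R(b)u\|\le C\varepsilon,\quad \|H^{-1}R(b)u\|_1\le Ch^{2p},\quad \|D_2(b)u-(bu')'\|_\infty\le Ch^{2p-2}/M .$$

This form of $D_2(b)$ is what is called *full compatibility* with $D$.

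In Section 6 we insert these operators into the usual penalty (SAT) schemes on a cube. Theorems 4–6 give the solution error $O(\varepsilon)$ for symmetric hyperbolic systems, smooth solutions of conservation laws, and heat and wave equations. This is order $2p-\frac12$ for the sparse operator and order $2p$ for $M=\lfloor\delta N\rfloor$. Under additional conditions, the sparse operator also gives order $2p$. These conditions cover the hyperbolic systems of [6] with any energy-stable penalty.

The idea is as follows. The obstruction to high boundary order is a symmetric bilinear form on polynomials. A skew-symmetric correction cannot cancel it, but can move it from one length scale to the next. At a distance of order one from the boundary, it no longer reduces the order below $2p-1$.

## 2. The flux of the central stencil

Let $\mathcal P_n$ be the polynomials of degree at most $n$. In Sections 2, 3 and 5, a polynomial $f$ is identified with the sequence $f_j=f(j)$.

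The symbol $\varphi(s)=\sum_k\alpha_k(e^{ks}-e^{-ks})$ satisfies
$$\varphi(i\xi)=i\sin\xi\sum_{k=0}^{p-1}\frac{4^k(k!)^2}{(2k+1)!}\sin^{2k}\frac\xi2 .\tag{1}$$
Indeed, the infinite series sums to $\xi/\sin\xi$ for $|\xi|<\pi$. So the right side is the unique odd trigonometric polynomial of degree $p$ equal to $i\xi+O(\xi^{2p+1})$. Since the coefficients of the series are positive, $|\varphi(i\xi)|\le\pi$ and
$$\varphi(s)=s+c_ps^{2p+1}+O(s^{2p+3}),\qquad c_p\ne0.$$

Define
$$F_k(f,g)=\sum_{i<k\le j}\alpha_{j-i}(f_ig_j+g_if_j).$$
Let $\beta_n$ be the Bernoulli numbers, with $\beta_1=-\frac12$.

**Lemma 1.** For $f,g\in\mathcal P_{2p}$ we have $F_{k+1}(f,g)-F_k(f,g)=(fg)'(k)$. Moreover,
$$F_0(x^a,x^b)=\begin{cases}\beta_{a+b},&a+b<2p,\\ \beta_{2p}+(-1)^ac_p\,a!\,b!,&a+b=2p.\end{cases}$$

*Proof.* The difference equals $f_k(Tg)_k+g_k(Tf)_k$, and $T$ is exact on $\mathcal P_{2p}$. Summing geometric series gives
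$$F_0(e^{sx},e^{tx})=\frac{\varphi(s)+\varphi(t)}{e^{s+t}-1}
=\frac{s+t}{e^{s+t}-1}\Big(1+c_p\sum_{a=0}^{2p}(-1)^as^at^{2p-a}+\cdots\Big),$$
where the omitted terms have degree above $2p$. Apply $\partial_s^a\partial_t^b$ at the origin. ∎

## 3. The first derivative

We first work on $j\ge0$ with unit spacing. Until $r\ge p$ is fixed in §3.3, constants are independent of $r$.

### 3.1 Sampling at several scales

Choose integers
$$s_0=r,\qquad s_{l+1}\ge2s_l,\qquad r\le M_l\le s_l\quad(0\le l\le J),\qquad(4p+4)s_J\le N/4 .$$
For $f=\sum c_ax^a$, put $|f|_s^2=\sum s^{2a}c_a^2$. This norm is nondecreasing in $s$.

Let $n=2p$. (In Section 5 we use $n=2p+1$.) For each $0\le i<M_l$, interpolate $u$ at the $n+1$ nodes
$$(n+1+k)s_l+i,\qquad k=0,\dots,n.$$
Let $P_lu\in\mathcal P_n$ be the average of these $M_l$ interpolants, and let $S_l$ be the set of nodes used. The sets $S_l$ lie in the disjoint intervals $I_l=[(n+1)s_l,2(n+1)s_l)$. After division by $s_l$, the nodes of each interpolant are bounded and have unit spacing. Hence
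$$P_lf=f\quad(f\in\mathcal P_n),\qquad |P_lu|_{s_l}\le\frac C{M_l}\sum_{j\in S_l}|u_j|.\tag{2}$$

### 3.2 The weights and the obstruction

Define a linear functional $\mathcal M$ on $\mathcal P_{2p}$ by
$$\mathcal M(x^{k-1})=\frac{\beta_k}k\quad(1\le k<2p),\qquad\mathcal M(x^{2p-1})=\frac{F_0(x^p,x^p)}{2p},\qquad\mathcal M(x^{2p})=0.$$
Set $\omega_j=1+\mathcal M(P_0\mathbf e_j)$. Then $\omega_j=1$ off $S_0$, and (2) gives
$$|\omega_j-1|\le C/r,\qquad\sum_j(\omega_j-1)g(j)=\mathcal M(g)\quad(g\in\mathcal P_{2p}).$$
Up to degree $2p-1$, these are the classical moment conditions on a diagonal norm [10].

Let $Q^0$ be the truncation of $T$ to $j\ge0$, minus $\frac12\mathbf e_0\mathbf e_0^T$. Its defect on $f\in\mathcal P_{2p}$ is
$$\rho(f)_j:=\omega_jf'(j)-(Q^0f)_j=(\omega_j-1)f'(j)-\sum_{i<0}\alpha_{j-i}f(i)+\tfrac12\delta_{j0}f(0).$$
This vector is supported in $[0,p)\cup S_0$, and $\sum_j|\rho(f)_j|\le C|f|_r$. Define the symmetric form
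$$\sigma(g,f)=g\cdot\rho(f)+f\cdot\rho(g)=\sum_j(\omega_j-1)(fg)'(j)-F_0(f,g)+f(0)g(0).$$
By Lemma 1,
$$\sigma(x^b,x^a)=0\quad\text{if }a+b<2p\text{ or }a=b=p.\tag{3}$$

Define a bilinear form $\theta$ by letting $\theta(x^b,x^a)$ be $\sigma(x^b,x^a)$ if $a>b$, half of this if $a=b$, and $0$ if $a<b$. Then $\kappa=\frac12\sigma-\theta$ is skew-symmetric, and (3) gives
$$\theta(x^b,x^a)\ne0\ \Longrightarrow\ a\ge p+1\ \text{ and }\ a+b\ge2p.\tag{4}$$
Since $|\sigma(x^b,x^a)|\le Cr^{a+b}$, (3) also gives, for $s\ge r$,
$$|\sigma(g,f)|+|\kappa(g,f)|\le C(r/s)^{2p}|g|_s|f|_s.\tag{5}$$

### 3.3 The correction

Define a skew-symmetric matrix $K$ by
$$\begin{aligned}v\cdot Ku={}&v\cdot\rho(P_0u)-u\cdot\rho(P_0v)+\tfrac12\big[P_0u\cdot\rho(P_0v)-P_0v\cdot\rho(P_0u)\big]\\
&+\tfrac12\sum_{l<J}\big[\sigma(P_lv,P_{l+1}u)-\sigma(P_{l+1}v,P_lu)\big]+\kappa(P_Jv,P_Ju).\end{aligned}\tag{6}$$
Take $u=f\in\mathcal P_{2p}$, so that $P_lu=f$ for every $l$. The first line becomes $v\cdot\rho(f)-\frac12\sigma(P_0v,f)$. The sum, with its factor $\frac12$, telescopes to $\frac12\sigma(P_0v,f)-\frac12\sigma(P_Jv,f)$. Thus $v\cdot Kf=v\cdot\rho(f)-\theta(P_Jv,f)$, or equivalently
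$$\big((Q^0+K)f\big)_j=\omega_jf'(j)-\theta(P_J\mathbf e_j,f).\tag{7}$$
The entire defect has moved to the coarsest scale.

On $\{0,\dots,N\}$, use these weights in the left half and their mirror image in the right half. Put
$$Q=T_N+\tfrac12(\mathbf e_N\mathbf e_N^T-\mathbf e_0\mathbf e_0^T)+K-K^\vee,\qquad K^\vee_{jk}=K_{N-j,N-k}.$$
The SBP identity holds by construction. By (4) and (7), $D$ is exact on $\mathcal P_p$. Consequently $\sum h\omega_j=\mathbf 1^TQx=1$.

By (2), $|P_lu|_{s_l}\le Cr^{-1/2}|u|_2$. Then (5) and (6) bound the Euclidean operator norm of $K$ by $Cr^{-1/2}$. Therefore
$$h\|D\|\le\frac{\pi+\frac12+Cr^{-1/2}}{1-C/r}.$$
Fix $r=r(p)$ so large that this is at most $4$ and $|\omega_j-1|\le\frac12$. The exceptional rows lie in $[0,p)\cup\bigcup_lS_l$ and its mirror image.

### 3.4 The truncation error

**Lemma 2.** If $\|u\|_{C^{2p+1}}\le1$ and $j\le N/2$, then
$$|\tau_j(u)|\le C\begin{cases}h^{2p},&j\notin\bigcup_lS_l,\\[2pt] h^{2p}s_{l+1}^{2p+1}s_l^{-2p}/M_l,&j\in S_l,\ l<J,\\[2pt] h^ps_J^{1-p}/M_J,&j\in S_J.\end{cases}$$

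*Proof.* Write $u(hx)=f(x)+y(x)$, where $f$ is the Taylor polynomial of degree $2p$ at $0$. The coefficient of $x^a$ in $f$ is $O(h^a)$, and $|y^{(2p+1)}|\le h^{2p+1}$. In particular, $|P_ly|_{s_l}\le C(hs_l)^{2p+1}$. By (7),
$$h\omega_j\tau_j=\big[(Q^0y)_j-\omega_jy'(j)\big]+(Ky)_j-\theta(P_J\mathbf e_j,f).$$
The bracket is $O(h^{2p+1})$. For $j<(4p+2)r$ this follows from the size of $y$ and $y'$, and for other $j$ from the accuracy of $T$. The first line of (6) also contributes $O(h^{2p+1})$.

The remaining terms vanish unless $j\in S_l$ for some $l$. In that case $|P_l\mathbf e_j|_{s_l}\le C/M_l$. Applying (5) at the smaller of the two scales involved gives
$$|\sigma(P_l\mathbf e_j,P_{l+1}y)|\le\frac{C(hs_{l+1})^{2p+1}}{s_l^{2p}M_l},\qquad|\sigma(P_l\mathbf e_j,P_{l-1}y)|\le\frac{Ch^{2p+1}s_{l-1}}{M_l},$$
whenever these terms occur.

For $l=J$, the $\kappa$ term is at most $Ch^{2p+1}s_J/M_J$. By (4) and $hs_J\le1$,
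$$|\theta(P_J\mathbf e_j,f)|\le\frac C{M_J}\sum_{a=p+1}^{2p}h^as_J^{a-2p}\le\frac{Ch^{p+1}s_J^{1-p}}{M_J}.$$
Add these bounds, using $M_l\le s_l\le N$, and divide by $h\omega_j$. ∎

### 3.5 Proof of Theorem 1 and of the upper bounds in Theorem 2

Given $L\le N/4$, take $s_l=2^lr$, with $J$ maximal subject to $(4p+4)s_J\le L$. For $r\le M\le s_J$, take
$$M_l=\max\big(r,\lceil2^{l-J}M\rceil\big).$$
There are at most $(8p+4)M+C\log L$ exceptional rows. Since $s_l/M_l\le s_J/M$, Lemma 2 gives
$$E(D)\le\frac{Ch^p}{ML^{p-1}}.$$
For large $C_0$, the choice $M=\lfloor m/(20p+20)\rfloor$ is admissible and produces at most $m$ exceptional rows. This proves the upper bound in Theorem 2(a).

For Theorem 1, take $L=\lfloor N/4\rfloor$, so that $s_J\asymp N$. Lemma 2 becomes
$$|\tau_j|\le Ch^{2p}s_l/M_l\ \text{ on }S_l\ (0\le l\le J),\qquad|\tau_j|\le Ch^{2p}\ \text{ elsewhere},\tag{8}$$
and symmetrically in the right half. Item 4 follows from $|S_l|\le CM_l$, $\sum s_l\le N$ and $s_l/M_l\le N/M$.

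Applying $P_l$ or its transpose costs $O(M_l)$ operations, which proves item 1. A row of $K$ in $S_l$, $l\ge1$, involves only $S_{l-1}\cup S_l\cup S_{l+1}$. By (2) and (5), its absolute sum is $O(s_l^{-2p})$. Hence $hD-T_N$ is localized. The other assertions were proved in §§3.2–3.3.

For Theorem 2(b), let $k$ be maximal with $(4p+4)2^kr\le N/4$. Put
$$k_0=k,\qquad k_{l+1}=\Big\lfloor\frac{2p\,k_l}{2p+1}\Big\rfloor,\qquad s_l=2^{k-k_l}r,\qquad M_l=r,$$
and stop at the first $J$ with $k_J=0$. Then $J=O(\log\log N)$, $s_J\asymp N$, and $s_{l+1}^{2p+1}s_l^{-2p}\le2^{2p}s_J$. Lemma 2 gives $E(D)\le Ch^{2p-1}$. ∎

## 4. Lower bounds

**Lemma 3.** Let $0<\delta\le\delta'/2$ and $4(p+1)h\le\delta'\le\frac12$. Suppose an SBP pair has $m$ exceptional rows, none with $x_j\in(\delta,\delta']$. Then
$$E(D)\ge c\,\frac{h^{2p-1}(\delta')^p}{m\,\delta^{p-1}}.$$

*Proof.* Fix a smooth $\chi$ equal to $1$ on $[0,\frac34]$ and to $0$ on $[1,\infty)$. Put $u_a(x)=x^a\chi(x/\delta')$, so that $\|u_a\|_{C^{2p+1}}\le C(\delta')^{a-2p-1}$. Let $k$ be the first index with $x_k>\delta$. The cutoff equals $1$ up to $x_{k+p}$.

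Let $(a,b)$ be $(p,p)$ or $(p+1,p-1)$, and write $u=u_a$, $v=u_b$. Both vanish at $0$, so the SBP identity gives
$$\sum_{j<k}h\omega_j\big(v_j(Du)_j+u_j(Dv)_j\big)=\sum_{j<k\le i}Q_{ji}(v_ju_i+u_jv_i).$$
Every index $i$ contributing on the right belongs to a standard row. Hence $Q_{ji}=-Q_{ij}=\alpha_{i-j}$, and
$$2p\sum_{j<k}h\omega_jx_j^{2p-1}+\sum_{j<k}h\omega_j\big(x_j^b\tau_j(u_a)+x_j^a\tau_j(u_b)\big)=h^{2p}F_k(x^a,x^b).$$
Subtract the two instances of this identity. The first sums cancel. By Lemma 1, the right sides differ in absolute value by
$$|c_p|\big((p+1)!(p-1)!+(p!)^2\big)h^{2p}.$$

In the second sums, standard rows contribute zero. The exceptional rows have total weight $1-(N+1-m)h<mh$. Therefore
$$h^{2p}\le C\,mh\,E(D)\max_{p-1\le b\le p+1}\delta^b(\delta')^{-b-1}= C\,mh\,E(D)\,\delta^{p-1}(\delta')^{-p}.\qquad∎$$

Taking $\delta=Lh$ and $\delta'=\frac12$ proves the lower bound in Theorem 2(a).

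For (b), suppose $E(D)\le C_1h^{2p-1}$. We may assume $m\le\log N$. Let $\delta_i=h^{4^{-i}}$. For $0\le i\le\frac12\log_4\log N$ we have $\delta_i\le e^{-\sqrt{\log N}}$. If $(\delta_i,\delta_{i+1}]$ contained no exceptional node, Lemma 3 would give
$$C_1\log N\ge c\,\delta_i^{1-3p/4}\ge c\,e^{\frac12\sqrt{\log N}}.$$
This is false for large $N$. So each of these disjoint intervals contains an exceptional node, and Theorem 2 follows. ∎

## 5. Narrow second derivatives: proof of Theorem 3

Let $q=p+1$ and $(\Delta u)_j=u_{j+1}-u_j$.

### 5.1 The interior stencil

For $0\le i\le p$, let $(d_iu)_j$ be the derivative at $j$ of the interpolant of $u$ on $j-i,\dots,j-i+p$. Then
$$T=\sum_i\lambda_id_i,\qquad\lambda_i>0,\qquad\sum_i\lambda_i=1.$$
These are the linear weights familiar from WENO schemes. To verify the identity, let $\pi_{k,k'}$ be the interpolant on $k,\dots,k'$. For a node $k<j<k'$, differentiating Neville's recursion gives
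$$\pi_{k,k'}'(j)=\frac{k'-j}{k'-k}\,\pi_{k,k'-1}'(j)+\frac{j-k}{k'-k}\,\pi_{k+1,k'}'(j).$$
Apply this $p$ times, starting from $\pi_{j-p,j+p}$.

With $\tilde d_i=d_i-T$, it follows that
$$\mathcal A_b:=\sum_i\lambda_id_i^Tb\,d_i=T^Tb\,T+\sum_i\lambda_i\tilde d_i^Tb\,\tilde d_i.\tag{9}$$
The left side is a $(2p+1)$-point stencil. We also have
$$\sum_i\lambda_i|(\tilde d_iu)_j|^2\asymp\sum_{k=j-p}^{j-1}|(\Delta^qu)_k|^2.\tag{10}$$
To prove (10), it suffices to show that both forms have kernel $\mathcal P_p$ on the $2p+1$ nodes involved. This is clear on the right, and the left side vanishes on $\mathcal P_p$. Conversely, suppose the left side vanishes. Consecutive interpolants then agree at $p$ nodes, including $j$, and have the same derivative at $j$. They therefore coincide.

On the finite grid, define
$$v\cdot R^0u=\sum_{j=p}^{N-p}b(x_j)\sum_i\lambda_i(\tilde d_iv)_j(\tilde d_iu)_j.$$
By (10), $u\cdot R^0u\asymp|\Delta^qu|_2^2$. Each of $\tilde d_i$ and $\tilde d_i^T$ is a finite stencil times $\Delta^q$. Hence
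$$|(R^0u)_j|\le Ch^{2p+2}\|u\|_{C^{2p+2}}\qquad(2p\le j\le N-2p).\tag{11}$$

### 5.2 The boundary defect

Use the scales of Theorem 1, but now define $P_l,S_l,I_l$ with $n=2p+1$. For $f\in\mathcal P_n$, let $f^>$ be its part of degree above $p$. Let $\tilde\rho(f)$ be the restriction of $R^0f$ to the rows $j<2p$, and set $\gamma(g,f)=g\cdot\tilde\rho(f)$. We claim that
$$|\gamma(g,f)|\le Cs^{-2p-1}|g|_s|f^>|_s\qquad(r\le s\le s_J).\tag{12}$$

Since $R^0$ annihilates $\mathcal P_p$, it is enough to take $f=x^a$ with $a\ge q$, and $g=x^k$. Let $\hat g_j=\chi(j/s)j^k$, where $\chi$ is smooth, equals $1$ on $[0,2p]$ and vanishes beyond $2p+1$. By (10),
$$|\hat g\cdot R^0f|\le Cs\cdot s^{k-q}s^{a-q}=Cs^{a+k-2p-1}.$$
By (11), the rows $j\ge2p$ contribute at most $Cs^{k+1}h^{2p+2-a}\le Cs^{a+k-2p-1}$ to this product. The other rows contribute $\gamma(g,f)$. This proves (12).

### 5.3 A symmetric correction

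Let $\Pi_l=P_l-P_{l+1}$. Define a matrix $Z$ and a symmetric matrix $Y$ by
$$v\cdot Zu=(v-P_0v)\cdot\tilde\rho(P_0u)+\sum_{l<J}\gamma(\Pi_lv,P_lu),$$
$$u\cdot Yu=\sum_{j<2p}(u-P_0u)_j^2+\sum_{l<J}s_l^{-2p-1}|\Pi_lu|_{s_l}^2.$$
Obtain $R^1$ from $R^0$ by adding $\mu Y-Z-Z^T$ and the analogous correction at the right end. Set $R(b)=R^1/h$.

*Positivity.* Subtract from $u$ its interpolant at the first $p+1$ nodes of $I_l$. This does not change $(P_lu)^>$. By repeated summation, the remainder on $I_l$ is at most $Cs_l^p\sum_{I_l}|\Delta^qu|$. Thus (2) gives
$$|(P_lu)^>|_{s_l}^2\le Cs_l^{2p+1}\sum_{I_l}|\Delta^qu|^2.$$
The intervals $I_l$ are disjoint, so (12) and the Cauchy–Schwarz inequality yield
$$|u\cdot Zu|\le C(u\cdot Yu)^{1/2}|\Delta^qu|_2.$$
For a sufficiently large constant $\mu$, independent of $N$ and $M$, we obtain
$$R^1\ge\tfrac12R^0.\tag{13}$$

*Accuracy.* For $f\in\mathcal P_n$ we have $Yf=Z^Tf=0$. Telescoping gives $v\cdot Zf=v\cdot\tilde\rho(f)-\gamma(P_Jv,f)$. Write $u(hx)=f(x)+y(x)$, with $f$ the Taylor polynomial of degree $2p+1$. For $j\le N/2$,
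$$(R^1u)_j=\big[(R^0u)_j-\tilde\rho(f)_j\big]+\gamma(P_J\mathbf e_j,f)+\big((\mu Y-Z-Z^T)y\big)_j.$$

The bracket is $O(h^{2p+2})$, by (11) for $j\ge2p$ and by the size of $y$ otherwise. The second term is supported on $S_J$. There it is at most $Cs_J^{-2p-1}/M_J\le Ch^{2p+2}s_J/M_J$, since $s_J\asymp N$. By (2) and (12), the third term is at most $Cs_l^{-2p-1}(hs_l)^{2p+2}/M_l$ on $S_l$, and is $O(h^{2p+2})$ elsewhere.

Hence $H^{-1}R(b)u$ satisfies the bounds (8), with the present sets $S_l$. This gives the first two estimates of Theorem 3. The third follows from
$$D_2(b)u-(bu')'=D(b\,\tau(u))+\tau(bu')-H^{-1}R(b)u.\tag{14}$$

By (9), $D_2(b)=-h^{-2}\mathcal A_b$ outside $O(M+\log N)$ rows. This stencil has order $2p$ by (9) and (11). Finally, $Y$, $Z$ and $Z^T$ are localized, by (2) and (12). It follows that $\|D_2(b)\|\le Ch^{-2}$. It also follows that $h^2D_2(b)+\mathcal A_b$ is localized, where $b$ is extended past the endpoints and $\mathcal A_b$ is truncated to the grid. ∎

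## 6. Convergence

From now on the operators are those of Theorems 1 and 3. Localization gives
$$\sum_k|Q_{jk}|(1+|j-k|)\le C,\qquad|Q_{jk}|=|Q_{kj}|.\tag{15}$$
Thus $\|Dv\|_\infty\le C\operatorname{Lip}(v)$. By Schur's test, the commutator $Da-aD$ is bounded by $C\operatorname{Lip}(a)$ in $\|\cdot\|$, and the same bound holds in $\|\cdot\|_\infty$.

### 6.1 Correctors for the sparse operator

The next lemma is a supraconvergence argument in the spirit of [12].

**Lemma 4.** Let $M=r$. There are linear maps $W_1,W_2$, independent of $b$, with the following property. Suppose $y$ is supported on the exceptional rows of $D$ and $|y_j|\le\langle j\rangle$. Then $W_1y$ and $W_2y$ vanish at both endpoints and are $O(h\langle j\rangle)$. Moreover,
$$\|DW_1y-y\|_\infty\le C,\qquad\|D_2(b)W_2y-D(by)\|_1\le C.$$

*Proof.* By linearity and reflection, assume that $y$ is supported in the left half. Let $G$ be a bounded sequence on $\mathbb Z$ that decays exponentially at $-\infty$, and put $z=G*y$. Each dyadic interval contains $O(1)$ exceptional nodes, so $\sum_{k\le n}|y_k|\le C(1+n)$. Splitting the convolution at $k=2|j|$ gives $|z_j|\le C(1+|j|)$.

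Let $\chi$ be smooth, equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac12,\infty)$. Set $w_0=0$ and $w_j=h\chi(x_j)z_j$ for $j\ge1$. By localization,
$$Dw=T(\chi z)+O(\langle j\rangle^{1-2p}),\qquad D_2(b)w=-h^{-1}\mathcal A_b(\chi z)+O(h^{-1}\langle j\rangle^{1-2p}).\tag{16}$$
We define $W_1y$ and $W_2y$ to be $w$ for two choices of $G$.

*The map $W_1$.* By (1), $T$ is the product of $u\mapsto u_{j+1}-u_{j-1}$ and a finite stencil with nonvanishing symbol. The inverse of the latter has an exponentially decaying kernel. Apply this inverse to the indicator of the positive odd integers, and call the result $G$. Then $Tz=y$. Hence $T(\chi z)=y+O(1)$ on the grid, and (16) gives the first bound.

*The map $W_2$.* Let $\mathcal A$ be the stencil (9) for $b=1$. By (1) and (10), its symbol vanishes only at $\xi=0$, and to second order there. So $\mathcal A=\Delta^T\Delta S$, where $S^{-1}$ has an exponentially decaying kernel. Also $T=\Delta^TT'$ for a finite stencil $T'$.

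Define $G$ by summing $\Delta G=-S^{-1}T'\mathbf e_0$ from $-\infty$. Then $-\mathcal Az=Ty$ and $\sum|\Delta z|\le C\sum|y|\le CN$. Writing $z_k=z_j+(z_k-z_j)$ and using $\mathcal A_b\chi=O(h^2)$ gives
$$-h^{-1}\mathcal A_b(\chi z)_j=h^{-1}b_j(Ty)_j+O\Big(\sum_{|k-j|\le p}|\Delta z_k|+h|z_j|\Big).$$
Also,
$$D(by)_j=h^{-1}b_j(Ty)_j+O\Big(\sum_{|k-j|\le p}|y_k|+h^{-1}\langle j\rangle^{1-2p}\Big).$$
These remainders and the second remainder in (16) are all bounded in $\|\cdot\|_1$. ∎

### 6.2 Symmetric hyperbolic systems

On $[0,1]^d$ we use the tensor-product grid and norm. Let $D_i$ and $\tau_i$ act in direction $i$, and let $\langle\cdot,\cdot\rangle$ be the sum of the induced quadratures on the faces. All estimates are uniform on a fixed time interval.

Consider
$$A_0u_t+\tfrac12\sum_{i=1}^d\big(A_i\partial_iu+\partial_i(A_iu)\big)+Bu=f,\qquad(A_\nu-\Lambda)u=g\ \text{ on each face}.$$
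The coefficients are smooth in $(x,t)$, the $A_i$ are symmetric, and $A_0$ is positive definite. Here $A_\nu=\sum\nu_iA_i$ for the outer normal $\nu$, and $\Lambda+\Lambda^T\ge0$. Characteristic boundaries are allowed.

The usual split-form scheme is
$$A_0U_t+\tfrac12\sum_i(A_iD_i+D_iA_i)U+BU=f+\frac1{2h}\sum_{\text{faces }\Gamma}\mathbf 1_\Gamma\big((A_\nu-\Lambda)U-g\big),\tag{17}$$
with $U(0)=u(0)$ at the nodes. Because $H$ is diagonal, it satisfies the exact analogue of the continuous energy identity:
$$\frac d{dt}(U,A_0U)+\langle U,\Lambda U\rangle+\big(U,(2B-\partial_tA_0)U\big)=2(U,f)-\langle U,g\rangle.\tag{18}$$

**Theorem 4.** If $u$ is a smooth solution, then $\|U-u\|\le C\varepsilon$. For the sparse operator, $\|U-u\|\le Ch^{2p}$ provided that both of the following hold:

- each $A_i$, $i\ge1$, is everywhere invertible or is independent of $x_i$;
- either $d=1$, or $|\xi\cdot(A_\nu-\Lambda)\eta|\le C(\xi\cdot\Lambda\xi)^{1/2}|\eta|$ for all vectors $\xi,\eta$.

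The last inequality holds, for example, for the upwind choice $\Lambda=|A_\nu|$.

*Proof.* The exact solution satisfies (17) up to the residual $\sum_i\frac12(A_i\tau_i(u)+\tau_i(A_iu))$, which has norm $O(\varepsilon)$. Apply (18) to $U-u$ and use Grönwall's inequality.

Under the first condition, the $i$th residual equals $A_iy_i$, where
$$y_i=\tfrac12\big(\tau_i(u)+A_i^{-1}\tau_i(A_iu)\big)\qquad\text{or}\qquad y_i=\tau_i(u).$$
On each line in direction $i$, let $w_i$ be $-W_1$ applied to the restriction of $y_i$ to the exceptional rows. By Theorem 1 and Lemma 4, $w_i$ is $O(h^{2p})$. So are its derivatives in $t$ and in $x_k$ for $k\neq i$.

Lemma 4 and (15) now show that $u+w$, with $w=\sum w_i$, satisfies (17) with forcing $f+O(h^{2p})$ and boundary data $g+(A_\nu-\Lambda)w$. Apply (18) to $e=U-u-w$, noting that $\|e(0)\|\le Ch^{2p}$. If $d=1$, then $w$ vanishes on the boundary. Otherwise the boundary data term is at most $\langle e,\Lambda e\rangle+Ch^{4p}$. Grönwall's inequality finishes the proof. ∎

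In one dimension $\mathbf 1^THu'=u(1)-u(0)+O(\|\tau(u)\|_1)$, so $H$ is a quadrature of order $2p$. Smooth integral functionals therefore inherit the rates of Theorem 4. Neither dual consistency nor regularity of an adjoint solution is needed.

### 6.3 Nonlinear conservation laws

Write a conservation law with a strictly convex entropy in entropy variables:
$$\partial_tf_0(u)+\sum_i\partial_if_i(u)=0.$$
Then the matrices $A_i=f_i'(u)$ are symmetric and $A_0$ is positive definite. Let $\mathcal F_i$ be smooth symmetric two-point fluxes with $\mathcal F_i(u,u)=f_i(u)$. The flux-differencing scheme of [7] is
$$\frac d{dt}f_0(U_j)+2\sum_{i,k}(D_i)_{jk}\mathcal F_i(U_j,U_k)=\frac1h\sum_{\Gamma\ni x_j}\big(f_\nu(U_j)-f^*(U_j,x_j,t)\big),$$
with $f_\nu=\sum\nu_if_i$ and $U(0)=u(0)$. Convergence of entropy-conservative schemes of this type on periodic domains is studied in [18].

**Theorem 5.** Let $d\le4p-4$, and let $u$ be a smooth solution. Suppose that on each face the boundary flux $f^*$ is smooth and satisfies $f^*(u,x,t)=f_\nu(u)$. Suppose also that $\Lambda=2\partial_Uf^*(u,x,t)-A_\nu$ has nonnegative symmetric part. Then $\|U-u\|\le C\varepsilon$.

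*Proof.* We use Strang's linearization argument [20]. At the exact solution, the $i$th flux sum in row $j$ is $D_i$ applied to the smooth function $2\mathcal F_i(u(x_j),u(\cdot))$. Its $x_i$-derivative at $x_j$ is $\partial_if_i(u)$. So the residual in each direction satisfies (8) and has norm $O(\varepsilon)$.

Let $e=U-u$. As long as $\|e\|_\infty\le h$,
$$2\mathcal F_i(U_j,U_k)-2\mathcal F_i(u_j,u_k)=A_i(x_j,t)(e_j+e_k)+O\big((h+|x_j-x_k|)(|e_j|+|e_k|)\big).$$
By (15), the flux sums therefore differ by $\frac12(A_iD_i+D_iA_i)e$ plus a term of norm $O(\|e\|)$. The boundary terms differ by $\frac1{2h}(A_\nu-\Lambda)e+O(|e|)$. The time derivatives differ by $f_0'(U)e_t+O(|e|)$.

Multiply the error equation by $f_0'(u)f_0'(U)^{-1}=I+O(h)$. Then $e$ satisfies (17) with $B=0$, $g=0$ and forcing of norm at most $C(\|e\|+\varepsilon)$. Hence $\|e\|\le C\varepsilon$, and
$$\|e\|_\infty\le Ch^{2p-(d+1)/2}=o(h).$$
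By continuity, the solution exists and satisfies $\|e\|_\infty\le h$ on the whole time interval. ∎

### 6.4 Heat and wave equations

Let $\mathcal T$ be $\partial_t$ or $\partial_t^2$, and consider
$$\mathcal Tu=\sum_{i,k}\partial_i(b_{ik}\partial_ku)+f,$$
where $(b_{ik}(x))$ is smooth, symmetric and positive definite. Each face carries either Dirichlet data $g_{\rm D}$ or conormal Neumann data $g_{\rm N}$. Subscripts on $\langle\cdot,\cdot\rangle$ select the corresponding faces.

Let $\mathcal R_i$ be $H^{-1}R(b_{ii})$ acting on lines in direction $i$, and let $\partial_\nu^h=\sum\nu_ib_{ik}D_k$. Put
$$\begin{aligned}a(v,U)={}&\sum_{i,k}(D_iv,b_{ik}D_kU)+\sum_i(v,\mathcal R_iU)\\&-\langle v,\partial_\nu^hU\rangle_{\rm D}-\langle\partial_\nu^hv,U\rangle_{\rm D}+\frac\eta h\langle v,U\rangle_{\rm D}.\end{aligned}$$
The narrow-stencil scheme, with symmetric penalties of the type used in [6], is
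$$(v,\mathcal TU)+a(v,U)=(v,f)+\langle v,g_{\rm N}\rangle_{\rm N}+\Big\langle\frac\eta hv-\partial_\nu^hv,\,g_{\rm D}\Big\rangle_{\rm D}\quad\text{for all }v,\tag{19}$$
with nodal initial data. Since $h\langle z,z\rangle\le C\|z\|^2$, a sufficiently large fixed $\eta$ gives
$$a(v,v)\ge c\Big(\sum_i\|D_iv\|^2+\sum_i(v,\mathcal R_iv)+h^{-1}\langle v,v\rangle_{\rm D}\Big).\tag{20}$$
Fix such an $\eta$, and write $\|v\|_a^2=\|v\|^2+a(v,v)$.

**Theorem 6.** If $u$ is a smooth solution, then $\|U-u\|\le C\varepsilon$. For the sparse operator, $\|U-u\|\le Ch^{2p}$ if $d=1$. The same holds in every dimension if $(b_{ik})$ is diagonal and $g_{\rm D}=0$.

*Proof.* **The general estimate.** Put $\psi_i=\sum_kb_{ik}\partial_ku$ and $\zeta_i=\sum_kb_{ik}\tau_k(u)$. Summation by parts shows that $u$ satisfies (19) with residual
$$\ell(v)=\sum_i(D_iv,\zeta_i)-\langle v,\nu\cdot\zeta\rangle_{\rm D}+\sum_i\big(v,\mathcal R_iu-\tau_i(\psi_i)\big).$$
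By Theorems 1 and 3 and by (20), $|\ell(v)|+|(\partial_t\ell)(v)|\le C\varepsilon\|v\|_a$.

For the heat equation, test the equation for $e=U-u$ with $e$. For the wave equation, test with $e_t$ and use $\ell(e_t)=\frac d{dt}\ell(e)-(\partial_t\ell)(e)$. Grönwall's inequality gives, respectively,
$$\|e\|\le C(\varepsilon+\|e(0)\|),\qquad\|e_t\|+\|e\|_a\le C(\varepsilon+\|e_t(0)\|+\|e(0)\|_a).\tag{21}$$

**The sparse operator with $d=1$.** We first show that
$$\|v\|_\infty\le C\|v\|_a.\tag{22}$$
For $l\ge1$, the exceptional rows at scale $l$ lie in runs of length $r$, separated by at least $r\ge p$ standard rows. So each pair $j,j+1$ lies in a window of fixed length containing $p$ standard rows and their stencils.

If $\Delta^qv=0$ on the window and $Tv=0$ in those rows, then $v\in\mathcal P_p$ there and $v'$ has $p$ zeros. Thus $v$ is constant on the window. Only finitely many configurations occur, so $|\Delta v_j|$ is bounded by a constant times the norm of these quantities. Summing the squares and using (13) and (20) gives $h^{-1}|\Delta v|_2^2\le Ca(v,v)$. This implies (22).

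Let $y$ be the restriction of $\tau(u)-c_ph^{2p}u^{(2p+1)}$ to the exceptional rows, and set $w=-W_2y$. Since $\tau(u)-y=c_ph^{2p}u^{(2p+1)}+O(h^{2p+1})$, we have $D(b(\tau(u)-y))=O(h^{2p})$. Then (14), Theorems 1 and 3, and Lemma 4 give
$$\|D_2(b)(u+w)-(bu')'\|_1\le Ch^{2p}.$$
Because $w$ vanishes at the endpoints, the residual of $u+w$ in (19) is
$$\big(v,\mathcal Tw+(bu')'-D_2(b)(u+w)\big)+\big\langle v,\nu b(\tau(u)+Dw)\big\rangle_{\rm N}.$$
Here $\mathcal Tw=O(h^{2p})$. At the endpoints, $\tau(u)$ and $Dw$ are $O(h^{2p})$, the latter because $w_j=O(h^{2p+1}\langle j\rangle)$. By (22), the residual is at most $Ch^{2p}\|v\|_a$.

Now put $e=U-u-w$. Its initial data are $O(h^{2p})$ in $\|\cdot\|$. For the heat equation, apply (21) with $h^{2p}$ in place of $\varepsilon$. For the wave equation, integrate once in time, as in [3]. The function $\Phi=\int_0^te$ satisfies the same type of equation, with residual and its time derivative bounded by $Ch^{2p}\|v\|_a$. Also $\Phi(0)=0$ and $\Phi_t(0)=e(0)$. So (21) gives $\|e\|=\|\Phi_t\|\le Ch^{2p}$.

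**Diagonal coefficients with $g_{\rm D}=0$.** The form $a$ now splits into directional parts $a_k$. Construct $w_i$ as above on every line in direction $i$, and put $w=\sum w_i$. The one-dimensional estimate, summed over lines, bounds the residual of $u+w_i$ in direction $i$.

For $k\ne i$, the function $w_i$ is smooth in $x_k$, with derivatives $O(h^{2p})$. It vanishes on the Dirichlet faces normal to direction $k$, since $u$ does. Hence $|a_k(v,w_i)|\le Ch^{2p}\|v\|_a$. The total residual is again at most $Ch^{2p}\|v\|_a$, and the proof ends as for $d=1$. ∎

## 7. Scope

The operators depend on $N$ and contain a few long-range entries, which are small because $hD-T_N$ is localized. Theorem 2 shows that order $2p-1$ is impossible without an unbounded number of modified rows, extending far from the boundary.

With $O(\log N)$ modified rows, we have proved order $2p$ only under the stated hypotheses. The general rate proved here is $2p-\frac12$. All results are asymptotic: we have not optimized $r$ or the error constants, and we make no claim about performance on coarse grids.
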